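\documentclass[prd,aps,onecolumn,a4paper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ff}{\mathsf{f}}

\begin{document}

\title{Dark charges on binary black holes without dipole radiation:\\
the inspiral phase to 2.5 post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black holes may carry charge under a hidden $U(1)$ symmetry. Dipole radiation constrains the
difference between the charge-to-mass ratios in a binary, so bounds on the individual ratios depend on
how well a \emph{common} ratio $\sigma$ can be measured. So far the charge dependence of the inspiral
phase has been complete only to first post-Newtonian (1PN) order. We extend it to 2.5PN order for
non-spinning black holes with a common $\sigma$, for any mass ratio and without expanding in the charge.
This requires the 2PN electric quadrupole, higher multipoles, tails, and horizon absorption. After
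checking the multipoles against Reissner-Nordstr\"om perturbation theory, we show that every such binary
has exactly the same 1PN phase as some neutral binary, and that for small $\sigma$ the 1.5PN difference can be
absorbed by spin. The first remaining signature is a fractional change in the 2PN coefficient, equal to
$-1.04\,\sigma^2$ for equal masses. This is about ten times what one finds by continuing the 1PN phase
with vacuum terms in the dressed mass, as was done to obtain the GWTC-2 bounds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The catalog of gravitational wave (GW) transients has reached its fifth release \cite{GWTC5}. Its binary
black hole signals are normally interpreted with vacuum waveforms. The low-mass ones spend many
cycles in band, which makes them sensitive to any additional long-range force between the two bodies.

Ordinary electric charge cannot supply such a force, because it is quickly neutralized. Charge
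under a hidden $U(1)$ symmetry can be large and long-lived, as happens in models of minicharged dark matter
\cite{Cardoso}. A binary of such black holes is governed by the Einstein-Maxwell action\footnote{We use
$G=c=4\pi\epsilon_0=1$ and signature $(-+++)$. Post-Newtonian (PN) orders in the flux and phase are counted from
the gravitational quadrupole.}
\begin{equation}
S=\frac{1}{16\pi}\int dV\,(\mathcal R-F_{\mu\nu}F^{\mu\nu})
-\sum_A\int\left(m_A\,d\tau_A-q_AA_\mu\,dx_A^\mu\right),
\end{equation}
with $m_A$, $q_A$ the masses and charges. We write $\sigma_A=q_A/m_A$. The leading effect on the
phase is a $-1$PN dipole term proportional to $\xi^2$, where $\xi=|\sigma_1-\sigma_2|$.

Gupta et al.~\cite{Gupta21} went beyond this term by using the phase of Khalil et al.~\cite{Khalil} up to
1PN order and vacuum terms thereafter. From GWTC-2 they obtained $|\sigma_A|\lesssim0.2-0.3$. Zhang et
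al.~\cite{Zhang} have since carried out a similar analysis of three GWTC-5.0 events. Meanwhile,
Placidi et al.\ derived the 2PN dynamics \cite{Placidi1}, the 2PN gravitational flux, and the
electromagnetic flux to two orders beyond the dipole \cite{Placidi2}. The last of these reaches only 1PN order
relative to the quadrupole. Gupta, De Felice and Tsujikawa \cite{GDT} obtained the 1PN phase in an
extension of the theory with a scalar field, including the case of vanishing dipoles. To our knowledge, no
complete phase is available beyond 1PN order.

This matters most along the line $\sigma_1=\sigma_2$. There the $-1$PN term vanishes, and the 0PN effect
is known to be degenerate with the masses \cite{Christiansen,GDT}. Any bound on the individual
$|\sigma_A|$ has to exclude this line by some other means. Here we compute the flux and phase on it through
2.5PN order, for non-spinning black holes on quasi-circular orbits. We then use the result to identify
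which terms carry the information about the charge. Our contribution is analytic: we do not reanalyze
detector data, and we quote no new observational bound.

Section~\ref{sec:model} states the waveform, and Sec.~\ref{sec:derivation} derives it.
Section~\ref{sec:validation} tests the derivation by an independent method. In Sec.~\ref{sec:analysis} we
compare charged and neutral signals, and Sec.~\ref{sec:conclusions} concludes.

\section{Waveform model}
\label{sec:model}

Let $M=m_1+m_2$ be the undressed total mass, $\nu=m_1m_2/M^2$, and $\delta=(m_1-m_2)/M$. For
$\sigma_1=\sigma_2=\sigma$ with $|\sigma|<1$, and orbital angular frequency $\Omega$, define
\begin{equation}
s=\sigma^2,\qquad g=1-s,\qquad y=g^{-1/3}(M\Omega)^{2/3}.
\end{equation}
Thus $g$ is the $G_{12}$ of Ref.~\cite{Gupta21}, and at leading order $y$ is the total mass divided by the
separation. All expansions are in $y$ at fixed $g$ and $\nu$.

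The binding energy follows from the dynamics of Ref.~\cite{Placidi1}. It is
$E=-\frac12M\nu gy\,[1+e_1y+e_2y^2+O(y^3)]$, with
\begin{equation}
e_1=-\frac{8+g+g\nu}{12},\qquad
e_2=-\frac{46+34g+g^2-(48-16g+25g^2)\nu+g^2\nu^2}{24}.
\label{eq:energy}
\end{equation}
Our main result is the total energy flux,
\begin{equation}
\F=\frac{32}{5}\nu^2g^3y^5\left[f_0+f_2y+f_3y^{3/2}+f_4y^2+f_5y^{5/2}+O(y^3\ln y)\right].
\label{eq:flux}
\end{equation}
Here $f_0=1+s/4$ and $f_3=4\pi\sqrt g\,f_0$, while
\begin{equation}
f_2=T_2+sV_2,\qquad
f_4=T_4+sV_4+\frac{5}{48}\,s\,(1+\sqrt g)^2(1-2\nu),\qquad
f_5=T_5+sV_5 .
\label{eq:fk}
\end{equation}
The last term in $f_4$ is horizon absorption. The $T_k$ describe gravitational waves, and the $V_k$
describe dark photons:
\begin{subequations}
\label{eq:TV}
\begin{align}
T_2&=-\frac{10}{3}-g\left(\frac{127}{336}+\frac{35}{12}\nu\right),\\
V_2&=-\frac56+g\left(\frac{193}{1344}-\frac{55}{48}\nu\right),\\
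T_4&=\frac{101}{18}-4\nu-g\left(\frac{11465}{1008}-\frac{775}{36}\nu\right)
+g^2\left(\frac{3785}{4536}+\frac{437}{504}\nu+\frac{65}{18}\nu^2\right),\\
V_4&=\frac{101}{72}-\nu-g\left(\frac{8731}{2016}-\frac{689}{72}\nu\right)
+g^2\left(\frac{5627}{36288}-\frac{95}{672}\nu+\frac{125}{72}\nu^2\right),\\
T_5&=\pi\sqrt g\left[-\frac{40}{3}+g\left(\frac{769}{672}-\frac{583}{24}\nu\right)\right],\\
V_5&=\pi\sqrt g\left[-\frac{10}{3}+g\left(\frac{369}{224}-\frac{75}{8}\nu\right)\right].
\end{align}
\end{subequations}

As usual \cite{LRR}, we impose adiabatic energy balance, $\dot E=-\F$, and use the stationary phase
approximation, $d^2\Psi/d\Omega^2=2/\dot\Omega$, with GW frequency $f=\Omega/\pi$. This gives
\begin{equation}
\Psi=2\pi ft_c-\varphi_c-\frac\pi4+\frac{3\,y^{-5/2}}{128\,\nu g^{3/2}f_0}
\left[1+\frac{20}{9}R_2y+4R_3y^{3/2}+10R_4y^2-\frac{20}{3}R_5\,y^{5/2}\ln y\right].
\label{eq:phase}
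\end{equation}
In terms of $\hat f_k=f_k/f_0$,
\begin{equation}
R_2=2e_1-\hat f_2,\quad R_3=-\hat f_3,\quad
R_4=3e_2-\hat f_2R_2-\hat f_4,\quad
R_5=2\hat f_3(\hat f_2-e_1)-\hat f_5 .
\end{equation}
These expressions are exact in the charge. To first order in $s$ they become
\begin{subequations}
\label{eq:Rsmall}
\begin{align}
R_2&=\frac{743}{336}+\frac{11}{4}\nu-s\left(\frac{151}{336}+\frac73\nu\right),\\
R_3&=-4\pi+2\pi s,\\
R_4&=\frac{3058673}{1016064}+\frac{5429}{1008}\nu+\frac{617}{144}\nu^2
-s\left(\frac{3612673}{508032}+\frac{113}{96}\nu+\frac{169}{24}\nu^2\right),\\
R_5&=-\pi\left(\frac{7729}{672}-\frac{13}{8}\nu\right)+\pi s\left(\frac{8777}{896}-\frac{79}{32}\nu\right).
\end{align}
\end{subequations}

\section{Derivation of the flux}
\label{sec:derivation}

From now on $M=1$, unless stated otherwise. We work in the standard PN framework, with point particles,
harmonic gauge, and dimensional regularization. Static induced moments, and the growth of the masses through
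absorption, cannot affect the phase before 3PN order.

\subsection{The orbit}

Place the bodies at $\bm x_A=z_A\bm n$, where the unit vector $\bm n$ rotates with frequency $\Omega$
about the $x^3$ axis. Let $r=z_1-z_2>0$, $u=1/r$, $v=\Omega r$, and $p=-z_1z_2/r^2$. For this motion
the 2PN Lagrangian, Eq.~(18) of Ref.~\cite{Placidi1}, reduces to
\begin{align}
L={}&\sum_Am_A\Big(1-\sqrt{1-\Omega^2z_A^2}\Big)
+\nu\Big\{gu+\tfrac12v^2u(3+gp)-\tfrac12gu^2+\tfrac18v^4u\big[7-(30+3g)p-gp^2\big]\nonumber\\
&+\tfrac14v^2u^2\Big[6+g+gu^2\sum_Am_Az_A^2\Big]+u^3\big[\tfrac12g(1-2\nu)+3g^2\nu\big]\Big\}.
\end{align}
Circular orbits are the stationary points of $L$ with respect to $z_1$ and $z_2$. They satisfy
\begin{gather}
v^2=gu\,(1+c_1u+c_2u^2),\qquad \sum_Am_Az_A=\tfrac12\nu\delta g(5+g)u,\label{eq:kepler}\\
c_1=-\tfrac12(5+g)+g\nu,\qquad
c_2=\tfrac18(42+5g+g^2)+\tfrac14(-12+50g+3g^2)\nu+g^2\nu^2 .
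\end{gather}
Since $\Omega^2=gy^3$, inversion gives
\begin{equation}
u=y\left[1-\tfrac13c_1y+\tfrac13(c_1^2-c_2)y^2\right].
\label{eq:uy}
\end{equation}
Evaluating $E=\Omega\,\partial_\Omega L-L$ then yields Eq.~(\ref{eq:energy}).

The offset in Eq.~(\ref{eq:kepler}) is of 2PN order and matters only in the dipole. Elsewhere we may set
$z_1=m_2r$, $z_2=-m_1r$, and $p=\nu$. For $k=2,\dots,6$, the sums $\sum_Am_Az_A^k/(\nu r^k)$ are then
$1$, $-\delta$, $1-3\nu$, $-\delta(1-2\nu)$, and $1-5\nu+5\nu^2$.

\subsection{Multipole moments and one-body terms}

A source moment is the linear response of the two-body Fokker action to a weak external wave that is
regular at the source \cite{GR10}. We keep accelerations unreduced and sort terms by the number of
worldline vertices. Terms with two vertices start at relative 1PN order. Terms with three start at 2PN order, where they
contain no velocities. The flux (\ref{eq:flux}) requires the electric dipole and both $(\ell,m)=(2,2)$
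moments to 2PN order. The $(3,3)$, $(3,1)$ and $(2,1)$ moments are needed to 1PN order, and the $(4,4)$, $(4,2)$ and
$(3,2)$ moments at leading order.

Let $\Y=C_L\hat x^L$ be a solid harmonic with azimuthal number $m$, where the hat denotes the symmetric
trace-free part. Put $\Y_a=C_L\hat x^{aL}$, $\Y_{ab}=C_L\hat x^{abL}$, and $\omega=m\Omega$. We take $\bm n$ along
$x^1$ at the instant considered and normalize $\Y(\bm x_A)=z_A^\ell$. For $m=\ell$ this means $\Y=\zeta^\ell$
with $\zeta=x^1+ix^2$. A charge and current density $(\varrho,J_a)$, and a stress tensor with
$\Sigma=T^{00}+T^{aa}$, $\Sigma_a=T^{0a}$, $\Sigma_{ab}=T^{ab}$, give the electric and mass moments \cite{DI}
\begin{align}
\sigma Q_{\ell m}&=\int\Big[j_\ell\Y\varrho-\frac{i\omega(2\ell+1)}{(\ell+1)(2\ell+3)}\,j_{\ell+1}\Y_aJ_a\Big],
\label{eq:Qdef}\\
I_{\ell m}&=\int\Big[j_\ell\Y\Sigma-\frac{4i\omega(2\ell+1)}{(\ell+1)(2\ell+3)}\,j_{\ell+1}\Y_a\Sigma_a
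-\frac{2\omega^2(2\ell+1)}{(\ell+1)(\ell+2)(2\ell+5)}\,j_{\ell+2}\Y_{ab}\Sigma_{ab}\Big].
\label{eq:Idef}
\end{align}
Here $j_\ell=1-\omega^2x^2/[2(2\ell+3)]+\omega^4x^4/[8(2\ell+3)(2\ell+5)]+\dots$, with $x=|\bm x|$.
For the $(2,1)$ mode let $\Y=x^3\zeta$, where $x^3$ is the third coordinate. With $\bm Z=\nabla\Y\times\bm x$,
the magnetic and current moments are
\begin{equation}
\sigma\mathcal M_{21}=\int j_2\,Z_aJ_a,\qquad
\mathcal J_{21}=\int\Big[j_2Z_a\Sigma_a-\tfrac{5}{28}i\omega\big(x_aZ_b-\tfrac15x^2\partial_aZ_b\big)\Sigma_{ab}\Big].
\label{eq:Jdef}
\end{equation}

For the one-body terms we insert point sources with speed $v_A=\Omega|z_A|$. Each body contributes
$m_Az_A^\ell$ times
\begin{align}
Q_{\ell m}:&\quad 1-\frac{m^2(\ell+3)}{2(\ell+1)(2\ell+3)}v_A^2
+\frac{m^4(\ell+5)}{8(\ell+1)(2\ell+3)(2\ell+5)}v_A^4,\label{eq:freeQ}\\
I_{\ell m}:&\quad 1+\Big[\frac32-\frac{m^2(\ell+9)}{2(\ell+1)(2\ell+3)}\Big]v_A^2+\frac{515}{1512}v_A^4,
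\end{align}
where the last coefficient applies to $\ell=m=2$. To $\mathcal M_{21}$ and $\mathcal J_{21}$ it contributes
$m_A\Omega z_A^3$ times $1-v_A^2/14$ and $1+11v_A^2/28$, respectively.

\subsection{Static interaction terms}

For static fields write $ds^2=-e^{2\phi}dt^2+e^{-2\phi}\gamma_{ij}dx^idx^j$ \cite{KS} and $A_0=-\chi$.
The theory becomes a sigma model \cite{NK},
\begin{equation}
L=\frac1{16\pi}\int\!\sqrt\gamma\,\big[\mathcal R_\gamma-2(\partial\phi)^2+2e^{-2\phi}(\partial\chi)^2\big]
-\sum_Am_A\,(e^\phi+\sigma\chi)_A .
\end{equation}
The Fokker action does not depend on how the fields are parametrized. We therefore use normal coordinates
$(\alpha,\beta)$ on the target space,
\begin{equation}
e^{-\phi}=\cosh\kappa-\frac\alpha\kappa\sinh\kappa,\qquad
\chi e^{-\phi}=\frac\beta\kappa\sinh\kappa,\qquad \kappa^2=\alpha^2-\beta^2 .
\end{equation}
In these variables there is no cubic vertex among $\alpha$ and $\beta$, and the quartic vertex is proportional to
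$(\alpha\nabla\beta-\beta\nabla\alpha)^2$. With $\eta=\alpha+\sigma\beta$, the worldline coupling is
\begin{equation}
e^\phi+\sigma\chi=1+\eta+\big(\alpha\eta-\tfrac12\kappa^2\big)
+\big(\alpha^2\eta-\tfrac56\alpha\kappa^2-\tfrac13\sigma\beta\kappa^2\big)+\dots
\label{eq:vertex}
\end{equation}

At leading order the bodies produce $(\alpha,\beta)=(-1,\sigma)U$, with $U=\sum_Am_A/\rho_A$ and
$\rho_A=|\bm x-\bm x_A|$. Both bodies source the same direction in field space, so the quartic vertex has no
term linear in the external field. This is the main simplification that a common $\sigma$ provides. We take the
external field to be $(\alpha,\sigma\beta)=(\tau,1-\tau)\Y$. The moment is then minus the linear response of $L$, with
$\tau=1$ giving $I_{\ell m}$ and $\tau=0$ giving $Q_{\ell m}$.

The parts of the quadratic and cubic terms in Eq.~(\ref{eq:vertex}) that are linear in $\Y$ equal
$-\tau gU\Y$ and $(\frac32\tau-1)gU^2\Y$. In addition, the quadratic vertex on body $B$ shifts $\alpha$ at body
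$A$ by $gm_Am_Bu^2$ and leaves $\beta$ unchanged. The worldline vertices therefore contribute
\begin{equation}
\sum_Am_Az_A^\ell\,g\left\{-\tau m_Bu+\big[(\tfrac32\tau-1)m_B^2+m_Am_B\big]u^2\right\},\qquad B\ne A .
\label{eq:static}
\end{equation}

It remains to include the exchange of $\gamma_{ij}$, which obeys
$\nabla^2\gamma_{ij}=-4(\partial_i\alpha\,\partial_j\alpha-\partial_i\beta\,\partial_j\beta)$. Its part $k_{ij}$ linear in $\Y$
solves $\nabla^2k_{ij}=8\partial_{(i}U\partial_{j)}\Y$, and contributes
\begin{equation}
-\frac{g}{8\pi}\int\bar k_{ij}\,\partial_iU\partial_jU,\qquad \bar k_{ij}=k_{ij}-\tfrac12\delta_{ij}k_{ll}.
\end{equation}
We need this only for $\ell\le2$. Let $\bm e=(\bm x-\bm x_1)/\rho_1$ and $\Y_{,ee}=e_ie_j\Y_{,ij}$, with derivatives
of $\Y$ evaluated at $\bm x_1$. The part of $k_{ij}$ due to body 1 is
\begin{equation}
k_{ij}=m_1\big[4e_{(i}\Y_{,j)}+2\rho_1(e_{(i}\Y_{,j)k}e_k-\Y_{,ij})\big].
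\end{equation}
The term in $\partial_iU\partial_jU$ that is quadratic in $m_1$ gives a scaleless integral. The cross term is
integrated by parts, using
\begin{equation}
\partial_j\big(\bar k_{ij}\partial_i\rho_1^{-1}\big)
=m_1\nabla^2\big(\tfrac13\Y_{,ee}-2e_i\Y_{,i}/\rho_1\big).
\end{equation}
For the term quadratic in $m_2$ we use
\begin{gather}
\partial_i\rho_2^{-1}\partial_j\rho_2^{-1}-\tfrac12\delta_{ij}\rho_2^{-4}
=\tfrac18(\partial_i\partial_j-\delta_{ij}\nabla^2)\rho_2^{-2},\nonumber\\
\partial_i\partial_jk_{ij}-\nabla^2k_{ll}=\frac{4m_1\Y_{,ee}}{\rho_1},\qquad
\int\frac{\Y_{,ee}}{\rho_1\rho_2^2}=\frac{8\pi}{3}\Y_{,NN},
\end{gather}
where $\bm N$ is the unit vector from body 1 to body 2. The result is
\begin{equation}
g\nu\Big[m_1\big(2uN_i\Y_{,i}-\tfrac13\Y_{,NN}\big)-\tfrac16m_2\Y_{,NN}\Big]+(1\leftrightarrow2)
=\begin{cases}-2g\nu\delta u,&\ell=m=1,\\-g\nu(1+8\nu),&\ell=m=2.\end{cases}
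\label{eq:exchange}
\end{equation}

\subsection{Velocity-dependent interaction terms}

These involve two worldline vertices. All the integrals follow from a known kernel \cite{BDI}: for a harmonic
polynomial $P$,
\begin{equation}
\mathcal K[P]\equiv-\frac1{2\pi}\int\frac{P}{\rho_1\rho_2}=r\langle P\rangle,\qquad
\langle P\rangle=\int_0^1d\lambda\,P\big(\lambda\bm x_1+(1-\lambda)\bm x_2\big).
\end{equation}
With $\bm D_A=\partial/\partial\bm x_A$, its derivatives are
\begin{align}
D_{1i}\mathcal K&=n_i\langle P\rangle+r\langle\lambda P_{,i}\rangle,\nonumber\\
D_{1i}D_{2j}\mathcal K&=-u(\delta_{ij}-n_in_j)\langle P\rangle+n_i\langle(1-\lambda)P_{,j}\rangle
-n_j\langle\lambda P_{,i}\rangle+r\langle\lambda(1-\lambda)P_{,ij}\rangle .
\label{eq:DK}
\end{align}
Let $\Phi_A=\rho_A^{-1}+\frac12\partial_t^2\rho_A$. The Maxwell field of body $A$ is
$\bm E_A=-q_A[\nabla\Phi_A+\partial_t(\bm v_A/\rho_A)]$ and $\bm B_A=q_A\nabla\rho_A^{-1}\times\bm v_A$.
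Under the integral, $\nabla\rho_A^{-1}$ becomes $-\bm D_A$, and $\partial_t(\bm v_A/\rho_A)$ becomes
$\dot{\bm v}_A+\bm v_A(\bm v_A\cdot\bm D_A)$.

First consider an external photon $(\bar{\bm E},\bar{\bm B})$. The only interaction at this order couples the
gravitational field of one body to the Maxwell stress formed from the external field and the field of the other:
\begin{equation}
L_{12}=\frac{m_2}{2\pi}\int\Phi_2\Big[(1+\tfrac32v_2^2)\bm E_1\!\cdot\!\bar{\bm E}+\bm B_1\!\cdot\!\bar{\bm B}
-2\bm v_2\!\cdot\!(\bm E_1\!\times\!\bar{\bm B}+\bar{\bm E}\!\times\!\bm B_1)
-2(\bm v_2\!\cdot\!\bm E_1)(\bm v_2\!\cdot\!\bar{\bm E})\Big]+(1\leftrightarrow2).
\label{eq:L12}
\end{equation}
Because $q_1m_2=q_2m_1$, the leading terms combine into $\bar{\bm E}\cdot\nabla(\Phi_1\Phi_2)$, whose integral
vanishes. All retardation integrals drop out with them. In the remaining terms it suffices to take
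$\bar{\bm E}=-\nabla\Y$ and $\bar{\bm B}=-i\omega\,\bm x\times\nabla\Y/(\ell+1)$.

For $\Y=\zeta^\ell$, put $b=\ell z_1^{\ell-1}$, $\bar b=\ell\langle\zeta^{\ell-1}\rangle$, and
$C=\ell z_1^\ell-\ell\langle\zeta^\ell\rangle/(\ell+1)$. By Eq.~(\ref{eq:DK}), the five products in
Eq.~(\ref{eq:L12}) contribute to $-L_{12}/(\sigma\nu\Omega^2)$, in order,
\begin{equation}
(z_1z_2-\tfrac32z_2^2)\bar b-z_1^2b,\qquad -z_1C,\qquad 2z_2C,\qquad 2z_1z_2b,\qquad -2z_2^2(b-\bar b).
\end{equation}
The terms $(1\leftrightarrow2)$ give minus the same expressions with $z_1\leftrightarrow z_2$. The total
contribution to $Q_{\ell\ell}$ is
\begin{equation}
\nu\Omega^2\Big[-\tfrac12(z_1+z_2)(z_1^\ell-z_2^\ell)+\frac{3\ell\,(z_1^{\ell+1}-z_2^{\ell+1})}{(\ell+1)^2}
-2\ell r^2(z_1^{\ell-1}-z_2^{\ell-1})\Big].
\label{eq:Qv}
\end{equation}
This equals $-\nu\delta v^2/4$ for $\ell=1$ and $-\frac{23}{6}\nu v^2r$ for $\ell=2$. For $\mathcal M_{21}$
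one has $\bar{\bm B}=3\nabla\Y$, and only the two products containing $\bar{\bm B}$ survive. They add
$-\frac92\nu\delta\Omega r^2$.

For an external graviton there are terms proportional to $q_1q_2$ and to $m_1m_2$. The former are given by
Eqs.~(\ref{eq:Idef}) and (\ref{eq:Jdef}) with
\begin{equation}
2\pi\Sigma=\bm E_1\!\cdot\!\bm E_2+\bm B_1\!\cdot\!\bm B_2,\quad
4\pi\Sigma_a=(\bm E_1\!\times\!\bm B_2+\bm E_2\!\times\!\bm B_1)_a,\quad
4\pi\Sigma_{ab}=\delta_{ab}\bm E_1\!\cdot\!\bm E_2-2E_{1(a}E_{2b)} .
\end{equation}
In $\Sigma$ we substitute
$2\nabla\Phi_1\cdot\nabla\Phi_2=\Box(\Phi_1\Phi_2)-\Phi_1\Box\Phi_2-\Phi_2\Box\Phi_1+2\dot\Phi_1\dot\Phi_2$.
The first term integrates to zero, since the external field solves the wave equation. The next two are contact
terms, evaluated with $\Phi_2(\bm x_1)=\Phi_1(\bm x_2)=u(1-pv^2/2)$. Everything else follows from
Eq.~(\ref{eq:DK}). In units of $s\nu v^2r$, the contact terms, the rest of $\Sigma$, then $\Sigma_a$ and $\Sigma_{ab}$,
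add to $I_{22}$ the amounts
\begin{equation}
-\tfrac27+\tfrac9{14}p+\tfrac37p^2,\qquad -\tfrac23+\tfrac73p,\qquad
\tfrac1{63}(32-100p-48p^2),\qquad \tfrac1{63}(-16+56p-8p^2).
\end{equation}
Their sum is
\begin{equation}
P_{\rm EM}(p)=-\tfrac{44}{63}+\tfrac{41}{18}p-\tfrac{29}{63}p^2 .
\end{equation}
In $\mathcal J_{21}$ the stress term vanishes, and the momentum term gives $-\frac14s\nu\delta(1-2\nu)\Omega r^2$.

The $m_1m_2$ terms need not be recomputed. Before accelerations are eliminated they do not depend on the
charges, and we need them at $p=\nu$, just as in vacuum. Write them as $\nu v^2rP_{\rm GR}$ in $I_{22}$ and
$-\nu\delta\Omega r^2B_{\rm GR}$ in $\mathcal J_{21}$. Without tail terms, the normalized vacuum $(2,2)$ and $(2,1)$
amplitudes are \cite{BFIS}
\begin{equation}
1-\frac{107-55\nu}{42}\,y-\frac{2173+7483\nu-2047\nu^2}{1512}\,y^2,\qquad 1-\frac{17-20\nu}{28}\,y .
\end{equation}
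Subtracting the one-body and static terms above, evaluated at $g=1$, leaves
\begin{equation}
P_{\rm GR}=-\tfrac{185}{126}-\tfrac{131}{18}\nu+\tfrac{29}{63}\nu^2,\qquad B_{\rm GR}=2+\tfrac12\nu .
\end{equation}

\subsection{Mode amplitudes}

Adding Eqs.~(\ref{eq:freeQ}), (\ref{eq:static}), (\ref{eq:exchange}) and (\ref{eq:Qv}) gives the 2PN electric
quadrupole and dipole:
\begin{align}
\frac{Q_{22}}{\nu r^2}&=1-\tfrac{10}{21}(1-3\nu)v^2+\tfrac2{27}(1-5\nu+5\nu^2)v^4-\tfrac{23}{6}v^2u-2g(1+2\nu)u^2,
\label{eq:Q22}\\
\frac{Q_{11}}{\nu\delta r}&=\tfrac15v^2-\tfrac3{280}(1-2\nu)v^4-\tfrac14v^2u+\tfrac12g(3+g)u^2 .
\end{align}
The dipole includes the offset in Eq.~(\ref{eq:kepler}). Its Newtonian part vanishes, but the remainder radiates from
1PN order on. The mass quadrupole is
\begin{equation}
\frac{I_{22}}{\nu r^2}=1+\tfrac{19}{42}(1-3\nu)v^2-g(1-2\nu)u+\tfrac{515}{1512}(1-5\nu+5\nu^2)v^4
+(P_{\rm GR}+sP_{\rm EM})v^2u-\tfrac12g(1+17\nu)u^2 .
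\label{eq:I22}
\end{equation}

Using Eq.~(\ref{eq:uy}), we write each moment as its leading value times $1+a_1y+a_2y^2$. The $a_1$ are
listed in Table~\ref{tab:modes}. For the two $(2,2)$ modes we also need
\begin{subequations}
\label{eq:a2}
\begin{align}
a_2^{\rm GW}&=\frac{17}{12}-2\nu-g\Big(\frac{947}{252}+\frac{9}{14}\nu\Big)+g^2\,\frac{1367-3487\nu+2047\nu^2}{1512},\\
a_2^{\rm EM}&=\frac{17}{12}-2\nu-g\Big(\frac{1175}{252}-\frac{26}{21}\nu\Big)+g^2\,\frac{148-425\nu+986\nu^2}{378}.
\end{align}
\end{subequations}
The table also gives the leading flux $w$ of each mode. The gravitational values are the vacuum ones
\cite{LRR} with $v^2=gy$. The multipole flux formulas give the corresponding photon values on multiplying by
$s(\ell-1)/(\ell+2)$ for electric modes and by $s(\ell-1)/[4(\ell+2)]$ for magnetic ones. The dipole flux is
$\frac23s\Omega^4Q_{11}^2$. The $(4,4)$, $(4,2)$ and $(3,2)$ modes of both fields together have
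$w=(1-3\nu)^2g^2y^2(9280+4514s)/3969$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$(\ell,m)$ & $w$ (GW) & $a_1$ (GW) & $w$ (photon) & $a_1$ (photon)\\
\hline
$(2,2)$ & $1$ & $-\frac53-\frac{g}{42}(37-55\nu)$ & $\frac14s$ & $-\frac53-\frac{g}{21}(17-44\nu)$\\
$(3,3)$ & $\frac{1215}{896}\delta^2gy$ & $-\frac52-\frac g2(3-4\nu)$
 & $\frac{243}{448}s\delta^2gy$ & $-\frac52-\frac{5g}{4}(1-2\nu)$\\
$(3,1)$ & $\frac1{8064}\delta^2gy$ & $-\frac52-\frac g6(1+4\nu)$
 & $\frac1{20160}s\delta^2gy$ & $-\frac52-\frac{7g}{12}(1-2\nu)$\\
$(2,1)$ & $\frac1{36}\delta^2gy$ & $-\frac14-\frac{5g}{14}(1-2\nu)$
 & $\frac1{576}s\delta^2gy$ & $2-\frac{4g}{7}(1-2\nu)$\\
$(1,1)$ & -- & -- & $\frac1{240}s\delta^2gy$ & $\frac1{56}(210+109g+62g\nu)$\\
\hline
\end{tabular}
\caption{Leading flux $w$ of each mode, in units of $\frac{32}{5}\nu^2g^3y^5$, and the first correction $a_1$ to its
amplitude.}
\label{tab:modes}
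\end{table}

\subsection{Tails and horizon absorption}

Scattering off the total mass $1+E$ multiplies the flux in each mode, for either field, by $1+2\pi(1+E)\omega$
\cite{LRR,Placidi2}. As in vacuum, nothing else contributes at 1.5PN or 2.5PN order. Radiation reaction, the
instantaneous quadratic interactions between moments, and the oscillatory memory terms are odd under time reversal.
On a circular orbit they are in quadrature with the amplitudes above, so they enter the flux only through their
squares. The conservative corrections start at 0PN order and these odd terms at relative 1.5PN order or later,
so the squares are at least of 3PN order.

The one new possibility is photon-graviton conversion in the field of the total charge. For $\ell\geq2$ it is
described by an off-diagonal potential that falls off as the inverse cube of the radius \cite{Moncrief}. Its
in-phase Born term is proportional to the analytically continued integral
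\begin{equation}
\int_0^\infty\frac{dt}{t^2}\,J_{\ell+1/2}(t)J_{-\ell-1/2}(t)
=\frac{\Gamma(-\frac12)}{4\,\Gamma(\frac32)\Gamma(\ell+2)\Gamma(1-\ell)}=0 .
\end{equation}
Conversion is therefore also in quadrature, and the flux at infinity is
\begin{equation}
\F_\infty=\frac{32}{5}\nu^2g^3y^5\sum_{\rm modes}w\,(1+a_1y+a_2y^2)^2
\Big[1+2\pi m\sqrt g\,y^{3/2}\big(1-\tfrac12\nu gy\big)\Big].
\end{equation}
Expanding this sum gives Eq.~(\ref{eq:TV}).

Next we turn to the horizons. Consider a black hole of unit mass and charge $\sigma$, with areal radius $R$ and
$\ff=1-2/R+s/R^2$. In Regge-Wheeler gauge \cite{Zerilli}, write the coefficients of $Y_{\ell m}e^{-i\omega t}$ in a polar
perturbation as
\begin{equation}
\delta g_{tt}=\ff H,\quad \delta g_{RR}=H/\ff,\quad \delta g_{tR}=-i\omega h,\quad
\delta g_{\theta\theta}=R^2K,\quad \sigma\,\delta A_t=\ff P' .
\end{equation}
With $\Lambda=\ell(\ell+1)$, the linearized field equations are
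\begin{subequations}
\label{eq:polar}
\begin{align}
(\ff h)'-H-K&=-4P/R^2,\\
\omega^2h+\ff(H-K)'+\ff'H&=-4\ff P'/R^2,\\
K'+(1/R-\ff'/2\ff)K-H/R&=\Lambda h/2R^2,\\
\ff(K''+2K'/R)-\omega^2(K/\ff-2h/R)&=\Lambda H/R^2,\\
(\ff P')'+\omega^2P/\ff&=(\Lambda P-sK)/R^2=\sigma\,\delta F_{Rt}.
\end{align}
\end{subequations}
For $\ell=1$ and $\omega=0$, a solution that is regular at the horizon is
\begin{equation}
H=-2R\ff,\qquad K=-2(R+s/R),\qquad P=\tfrac12R^2-sR-\tfrac32s .
\end{equation}
Hence a uniform field $\mathcal E$ perturbs the radial electric field by $\mathcal E\cos\theta\,\psi/R^2$, where
$\psi=R^2-3s+2s^2/R$. At the horizon $R=1+\sqrt g$, and $\psi_H=2g(1+\sqrt g)$.

When the field rotates slowly, charge conservation on the horizon requires a surface current. With
surface resistivity $4\pi$ \cite{Membrane}, this current dissipates the power $\Omega^2\mathcal E^2\psi_H^2/6$. There is no shear
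contribution at $\ell=1$. For body 1 we replace $\psi_H$ by $m_1^2\psi_H$ and set $\mathcal E=\sigma m_2u^2$. Summing over
both bodies gives
\begin{equation}
\F_H=\tfrac23\,s\,g^3(1+\sqrt g)^2\nu^2(1-2\nu)\,y^7\,[1+O(y)],
\end{equation}
which is the last term of $f_4$ in Eq.~(\ref{eq:fk}). Quadrupolar absorption starts at 4PN order. This completes
the derivation of Eq.~(\ref{eq:flux}).

\section{Validation}
\label{sec:validation}

For $\nu\to0$ the amplitudes can be obtained from Eqs.~(\ref{eq:polar}) alone, in a different gauge and without any of
the integrals above. By reciprocity, the amplitude radiated by a test particle is its coupling to the growing
homogeneous solution,
\begin{equation}
\mathcal A=\frac{\ff H+R^2\Omega^2K}{2\sqrt{\ff-R^2\Omega^2}}+\ff P' .
\end{equation}
The circular orbit obeys $R^3\Omega^2=1-s/R-s\sqrt{\ff-R^2\Omega^2}$. It follows that
\begin{equation}
R^2\Omega^2=\frac gR\Big(1+\frac{s}{2R}+\dots\Big),\qquad Ry=1+\frac s6\,y+\frac{s(26+g)}{72}\,y^2+\dots
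\label{eq:probe}
\end{equation}

For $\ell=2$ we solve Eqs.~(\ref{eq:polar}) as a series in $1/R$ and $\omega^2R^2$. Keeping the terms that are needed, the
solution that is purely gravitational at leading order is
\begin{equation}
\frac{H}{2R^2}=\ff-\omega^2R^2\Big(\frac{11}{42}+\frac{74}{63R}\Big)+\frac{23\,\omega^4R^4}{1512},\quad
\frac{K}{2R^2}=1-\frac{2\omega^2R^2}{21},\quad
P=\frac{sR^2}{2}-\frac{13s\,\omega^2R^4}{252}.
\end{equation}
The one that is purely electromagnetic at leading order is
\begin{equation}
H=2R-4-\frac{127\omega^2R^3}{63},\quad K=6R,\quad
P=\frac{R^3}{3}-\frac{R^2}{2}+sR-\omega^2\Big(\frac{R^5}{42}+\frac{37R^4}{252}\Big)+\frac{\omega^4R^7}{1512}.
\end{equation}
Setting $\omega=2\Omega$, we find
\begin{align}
\mathcal A^{\rm GW}&=R^2-\Big(2+\frac{23}{42}g\Big)R+1-\frac{13}{4}g+\frac{1229}{1512}g^2,\\
\mathcal A^{\rm EM}&=R^2-\Big(2+\frac{10}{21}g\Big)R+1-\frac{25}{6}g+\frac{59}{189}g^2 .
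\end{align}
With Eq.~(\ref{eq:probe}), $y^2\mathcal A$ reproduces $a_1$ and $a_2$ of both $(2,2)$ modes at $\nu=0$, for every $g$.
This tests the one-body, static and velocity-dependent terms together. The same procedure for $\ell=1$, for $\ell=3$,
and for the axial $\ell=2$ perturbations reproduces the other $a_1$ in Table~\ref{tab:modes} at $\nu=0$.

At finite mass ratio we have the following checks:
\begin{itemize}
\item Setting the two ratios equal in the frequency-separation relation of Ref.~\cite{Placidi2}, their Eq.~(31), gives
our $c_1$ and $c_2$.
\item The 2PN term of their electric dipole, Eq.~(43a), then becomes proportional to $g(210+109g+62g\nu)$, as ours is.
Our dipole and quadrupole come from the same formulas for general $\ell$, so this tests the $\nu$ dependence of
those formulas.
\item As $g\to0$ at fixed $u$, both Eq.~(\ref{eq:Q22}) and Eq.~(\ref{eq:I22}) reduce to unity. This is what the static
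Majumdar-Papapetrou solution requires.
\item At $g=1$ the $T_k$ and $R_k$ take their vacuum values. This checks the mode sum, but not $P_{\rm GR}$ or
$B_{\rm GR}$, which were fixed from the vacuum amplitudes.
\end{itemize}
References~\cite{Placidi2} and \cite{GDT} both computed the 2PN gravitational flux, and the latter reports a
disagreement with the former. Our $T_4$ relies on neither result, and we have not compared it with them.

\section{Analysis of the degeneracy with neutral binaries}
\label{sec:analysis}

We now restore $M$ and ask which terms of Eq.~(\ref{eq:phase}) can reveal the charge. A neutral binary with parameters
$(M',\nu')$ has the same 0PN and 1PN terms, at all frequencies, if and only if
\begin{equation}
\nu'M'^{5/3}=\nu g^{2/3}f_0M^{5/3},\qquad R_2(\nu',1)\,M'^{2/3}=R_2(\nu,g)\,g^{-1/3}M^{2/3}.
\label{eq:match}
\end{equation}
Eliminating $M'$ leaves
\begin{equation}
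\nu'^{-2/5}R_2(\nu',1)=\nu^{-2/5}\,\frac{R_2(\nu,g)}{g^{3/5}f_0^{2/5}} .
\label{eq:twin}
\end{equation}
The left-hand side decreases strictly on $0<\nu'\le1/4$ and diverges as $\nu'\to0$. The weighted inequality of
arithmetic and geometric means gives $g^{3/5}f_0^{2/5}\le\frac35g+\frac25f_0=\frac12(1+g)$. Moreover, from
Eqs.~(\ref{eq:energy}) and (\ref{eq:TV}),
\begin{equation}
(5-g)\Big[R_2(\nu,g)-\tfrac12(1+g)R_2(\nu,1)\Big]=s\Big[\frac{3005-1241g}{672}-\frac{165-73g}{24}\,\nu\Big],
\end{equation}
which is positive for $0<s<1$ and $\nu\le1/4$. The right-hand side of Eq.~(\ref{eq:twin}) therefore exceeds
$\nu^{-2/5}R_2(\nu,1)$, and there is exactly one solution, with $0<\nu'<\nu$.

Thus \emph{for every $0<|\sigma|<1$ and every mass ratio, there is a physical neutral binary with exactly the same
phase through 1PN order}. The 1PN phase alone cannot bound the individual $|\sigma_A|$, at any signal-to-noise ratio.
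Any such bound must draw on higher-order terms, on the amplitude, or on the priors.

To locate the first informative term, we work to first order in $s$. Equation~(\ref{eq:match}) gives
\begin{equation}
\ln\frac{\nu'}{\nu}=\mu s,\qquad \ln\frac{M'}{M}=-\Big(\frac14+\frac35\mu\Big)s,\qquad
\mu=-\frac{35}{4}\,\frac{63-92\nu}{743-1386\nu}<0 .
\end{equation}
Let $\Delta_k$ be the fractional amount by which the $k/2$-PN term of the charged phase exceeds that of its neutral
counterpart. At 1.5PN order, $\Delta_3=(\frac14+\frac35\mu)s$. Equal aligned spins $\chi'$ add
$\frac13(113-76\nu)\chi'$ to the vacuum coefficient $-16\pi$ \cite{LRR}. The difference is therefore absorbed by
$\chi'=-48\pi\Delta_3/(113-76\nu)$, which is $0.45\,\sigma^2$ for equal masses. Such spins affect the 2PN term only at
order $s^2$.

At 2PN order we find
\begin{equation}
\Delta_4=s\left[1+\frac{\partial_sR_4}{R_4}+\mu\Big(\frac45-\frac{\nu\,\partial_\nu R_4}{R_4}\Big)\right]_{s=0}.
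\label{eq:Delta4}
\end{equation}
By Eq.~(\ref{eq:Rsmall}), $R_4+\partial_sR_4<0$ and $4R_4-5\nu\,\partial_\nu R_4>0$ for $0\le\nu\le1/4$. Hence $\Delta_4<0$ for
every mass ratio, and the degeneracy is broken. Numerically,
\begin{equation}
\Delta_4=-1.04\,\sigma^2\quad(\nu=1/4),\qquad \Delta_4\to-1.96\,\sigma^2\quad(\nu\to0).
\end{equation}

We can compare this with models that keep the charge only up to 1PN order, granting them the correct 0PN and 1PN
terms. If the higher orders take their vacuum form in the dressed mass $gM$, as in Ref.~\cite{Gupta21}, the first two
terms in Eq.~(\ref{eq:Delta4}) are replaced by $1/4$. For equal masses this gives $\Delta_4=-0.10\,\sigma^2$. If the
undressed mass is used, as in Ref.~\cite{Zhang}, they are replaced by $-1/12$, giving $-0.43\,\sigma^2$. In such models the
leading signature of a common charge is thus set by the choice of completion, and both choices underestimate it.

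\section{Summary and conclusions}
\label{sec:conclusions}

We have derived the energy flux and inspiral phase of non-spinning black holes with a common charge-to-mass ratio
through 2.5PN order, where the complete phase was previously known to 1PN order. The result,
Eqs.~(\ref{eq:flux})--(\ref{eq:phase}), holds for any mass ratio and any sub-extremal charge. Its new ingredients
include the 2PN electric quadrupole and the 1PN electric octupole and magnetic quadrupole. The amplitudes agree with
black hole perturbation theory in the test-mass limit.

The added orders are the ones on which bounds on individual charges depend. Through 1PN order the charged phase is
exactly that of a neutral binary. For small charge, the 1.5PN difference is equivalent to a small spin. At 2PN order
a residual remains for all mass ratios, and for equal masses it is about ten times that of the dressed-mass
completion behind the GWTC-2 bounds. How the published numbers change can only be established by a new Bayesian
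analysis.

Two restrictions remain. First, for $\sigma_1\neq\sigma_2$ there are further terms, which vanish with $\xi$; at 2PN order
they require the 3PN electric dipole. Second, we have not included couplings between spin and charge. Nor have we studied
how far unequal or larger spins in a neutral template can mimic $\Delta_4$. Both would be natural next steps toward
applying the model to current catalogs.

\begin{thebibliography}{99}
\bibitem{GWTC5} A.~G.~Abac et al.\ (LIGO Scientific, Virgo and KAGRA Collaborations), arXiv:2605.27225.
\bibitem{Cardoso} V.~Cardoso, C.~F.~B.~Macedo, P.~Pani, and V.~Ferrari, JCAP 05 (2016) 054.
\bibitem{Gupta21} P.~K.~Gupta, T.~F.~M.~Spieksma, P.~T.~H.~Pang, G.~Koekoek, and C.~Van Den Broeck, arXiv:2107.12111.
\bibitem{Khalil} M.~Khalil, N.~Sennett, J.~Steinhoff, J.~Vines, and A.~Buonanno, Phys.\ Rev.\ D 98, 104010 (2018).
\bibitem{Zhang} Z.-H.~Zhang, W.-H.~Ruan, T.~Liu, and Z.-K.~Guo, arXiv:2609.15119.
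\bibitem{Placidi1} A.~Placidi, E.~Grilli, M.~Orselli, M.~Pegorin, N.~Bartolo, and P.~Mastrolia,
Phys.\ Rev.\ D 112, 124060 (2025), arXiv:2509.20432.
\bibitem{Placidi2} A.~Placidi, E.~Grilli, M.~Pegorin, and M.~Orselli, arXiv:2609.02825.
\bibitem{GDT} P.~K.~Gupta, A.~De Felice, and S.~Tsujikawa, arXiv:2612.04060.
\bibitem{Christiansen} \O.~Christiansen, J.~Beltr\'an Jim\'enez, and D.~F.~Mota, arXiv:2003.11452.
\bibitem{LRR} L.~Blanchet, Living Rev.\ Relativ.\ 17, 2 (2014).
\bibitem{GR10} W.~D.~Goldberger and A.~Ross, Phys.\ Rev.\ D 81, 124015 (2010).
\bibitem{DI} T.~Damour and B.~R.~Iyer, Phys.\ Rev.\ D 43, 3259 (1991).
\bibitem{KS} B.~Kol and M.~Smolkin, Class.\ Quantum Grav.\ 25, 145011 (2008).
\bibitem{NK} G.~Neugebauer and D.~Kramer, Ann.\ Phys.\ (Leipzig) 24, 62 (1969).
\bibitem{BDI} L.~Blanchet, T.~Damour, and B.~R.~Iyer, Phys.\ Rev.\ D 51, 5360 (1995).
\bibitem{BFIS} L.~Blanchet, G.~Faye, B.~R.~Iyer, and S.~Sinha, Class.\ Quantum Grav.\ 25, 165003 (2008).
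\bibitem{Moncrief} V.~Moncrief, Phys.\ Rev.\ D 12, 1526 (1975).
\bibitem{Zerilli} F.~J.~Zerilli, Phys.\ Rev.\ D 9, 860 (1974).
\bibitem{Membrane} K.~S.~Thorne, R.~H.~Price, and D.~A.~Macdonald, \emph{Black Holes: The Membrane Paradigm}
(Yale University Press, 1986).
\end{thebibliography}

\end{document}
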